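\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Exa}[The]{Example}

\begin{document}

\title[Wrapping maps between nilpotent groups]
{Wrapping maps between nilpotent groups with diagonal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

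How much of the algebraic structure of a nilpotent group is determined by its
large scale geometry is a classical question of Geometric Group Theory.
Pansu proved that the asymptotic cone is a quasi-isometry invariant,
\cite{Pan1}, \cite{Pan2}. The same holds for the real cohomology ring,
\cite{Sha}, \cite{Sau}, \cite{GK}, \cite{AY}. Very recently, quasi-isometric
simply connected nilpotent Lie groups have been shown to be isomorphic. We
quote this last result from Section~1.3 of \cite{MY}, where it is credited to
references [15] and [16] of that paper. It will be used only in
Corollary~\ref{coriso}.

The present work concerns a much weaker relation than quasi-isometry. Let $G$
and $H$ be simply connected nilpotent Lie groups of the same dimension,
oriented and equipped with left invariant Riemannian metrics. A Lipschitz
mapping $f:G\lra H$ is a {\em wrapping map} if it has positive asymptotic
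degree, namely
\begin{equation}\label{wrap}
\limsup_{R\to\infty}\frac1{\vol B_G(R)}\int_{B_G(R)}f^*\vol_H>0\,,
\end{equation}
where $B_G(R)$ is the Riemannian ball centered at the unit element. This
condition comes from Gromov's notion of ellipticity, see 2.41 of \cite{Gr}.
It imposes no lower bound on distances. A wrapping map of $\R^n$, for
instance, may fold or collapse arbitrarily large balls.

Manin and Young, \cite{MY}, have constructed quasi-isometric embeddings of
nilpotent groups that do not correspond to any homomorphism. They point out
that, as far as they know, the new rigidity results do not apply to wrapping
maps, and they raise two questions. Does the existence of a wrapping map
$G\lra H$ force $G$ and $H$ to be isomorphic? Is this relation at least
symmetric?

We answer both questions affirmatively for the following class of groups. A
stratified group of dimension at least two will be called {\em diagonal} if its
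graded automorphisms have a common basis of real eigenvectors in the first
layer.

\begin{The}[Rigidity of wrapping maps]\label{main}
Assume that the asymptotic cone of $G$ or of $H$ is diagonal. Then every
wrapping map $f:G\lra H$ is a quasi-isometry.
\end{The}

Joining this theorem with the classification quoted above, we get

\begin{Cor}\label{coriso}
Under the same assumption, there is a wrapping map $G\lra H$ if and only if
$G$ and $H$ are isomorphic.
\end{Cor}

There is no restriction on the step, and the groups need not have lattices.
The assumption holds whenever the largest quotient of step two is diagonal,
and this is the generic case in the range of dimensions treated in Section~13
of \cite{Pan2}. Section~\ref{examples} exhibits uncountably many
nonisomorphic groups sharing one diagonal cone. On the other hand, we do not
settle the two questions for arbitrary cones. Theorem~\ref{main} itself cannot
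hold in that generality, as $\R^n$ shows.

The first step of the proof is a dichotomy for entire Lipschitz mappings of the
cone.

\begin{The}[Liouville Theorem]\label{liouville}
Let $\bS$ be a diagonal stratified group and let $F:\bS\lra\bS$ be Lipschitz.
Then either the Pansu differential of $F$ is a.e.\ singular, or $F$ is a graded
automorphism followed by a left translation.
\end{The}

Rigidity theorems of this kind for quasiconformal mappings go back to
\cite{Pan2}, see also \cite{KMX}. The point here is that neither injectivity
nor a.e.\ nondegeneracy is assumed. We use the pullback theorem of \cite{KMX}
to show that the set where the differential is invertible has either zero or
full measure.

Theorem~\ref{liouville} tells us that $f$ is, on each large ball, close either
to an automorphism or to a degenerate mapping. This does not suffice. The
automorphism could vary slowly with the scale and the center of the ball, and
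degenerate on sparse regions that do not affect \eqref{wrap}. To exclude this
drift we need a summable rate of approximation. The terminology of the next
statement is explained in Section~\ref{prelim}, and $f_{p,R}$ denotes the
rescaling of $f$ at the point $p$ and the scale $R$.

\begin{The}[Uniform rate of convergence]\label{rate}
Let $\bS$ be a rigid stratified group with the Liouville property and let $G$,
$H$ have asymptotic cone $\bS$. Let $f:G\lra H$ be a coarsely Lipschitz mapping
having a nondegenerate blow-down. Then $f$ is a quasi-isometry. Furthermore,
there is a graded automorphism $A$ such that for every $0<\gamma<1$ we have
\begin{equation}\label{rateest}
\sup_{p\in G}\;\sup_{x\in B_1}|f_{p,R}(x)-Ax|\leq C_\gamma\,R^{-\gamma}
\qquad\mbox{for all }R\geq1\,.
\end{equation}
\end{The}

We obtain \eqref{rateest} by a compactness argument for the excess, in the
spirit of De Giorgi, joined with a point selection similar to the doubling
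lemma of \cite{PQS}. In the absence of injectivity, it is topological degree
that keeps the limits nondegenerate.

Theorem~\ref{rate} also applies to injective mappings. In the setting of the
next corollary, Cohen and Pengitore, \cite{CP}, proved that the two asymptotic
cones must be isomorphic.

\begin{Cor}\label{corinj}
Let $\Gamma$ and $\Gamma'$ be finitely generated torsion-free nilpotent groups
with the same degree of growth, one of which has a diagonal cone. Then every
injective Lipschitz mapping $\Gamma\lra\Gamma'$ is a quasi-isometry.
\end{Cor}

The paper is organized as follows. Section~\ref{prelim} fixes the notation and
states the results we quote. Section~\ref{tech} contains the technical lemmata.
In Section~\ref{secliou} we prove Theorem~\ref{liouville}.
Section~\ref{secdecay} establishes the decay of the excess and
Theorem~\ref{rate}. In Section~\ref{secwrap} we prove Theorem~\ref{main} and
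Corollary~\ref{corinj}. Section~\ref{examples} is devoted to examples.

\section{Preliminaries and definitions}\label{prelim}

\subsection{Stratified groups}
Let $\cs=V_1\oplus\cdots\oplus V_\iota$ be a stratified algebra of dimension
$n$, with dilations $\delta_t$ and homogeneous dimension $Q=\sum_j j\dim V_j$.
The group $\bS$ is $\cs$ with the Baker-Campbell-Hausdorff product, denoted by
$xy$ or $x\cdot y$. We fix a Euclidean norm $|\cdot|$ for which the layers are
orthogonal and we set
\[
\|x\|=\max_j|x_j|^{1/j},\qquad B_r=\{x\mid\|x\|\leq r\}\,.
\]
Lipschitz mappings of stratified groups are understood with respect to
Carnot-Carath\'eodory distances, that are comparable to $\|x^{-1}y\|$.
Elements of $\cs$ act on distributions as left invariant vector fields.

We denote by $\cE$ the closed set of layer preserving Lie algebra endomorphisms
of $\cs$. The invertible ones form a Lie group $\Aut$, which is open in $\cE$.
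Its Lie algebra $\cd$ consists of the graded derivations. For a linear mapping
$A$ we set $|A|=\sup_{B_1}|Ax|$.

A Lipschitz mapping $F$ between stratified groups has a.e.\ a Pansu differential
$DF$, which is a graded homomorphism, \cite{Pan2}. We say that $F$ is
{\em nondegenerate} if $DF$ is an isomorphism on a set of positive measure.

\begin{Def}
The group $\bS$ has the {\em Liouville property} if every nondegenerate
Lipschitz mapping $F:\bS\lra\bS$ with $F(0)=0$ belongs to $\Aut$.
\end{Def}

We represent a vector field on $\bS$ in the left invariant frame by a mapping
$u=\sum_ju_j:\bS\lra\cs$. It is a {\em contact field} if
\begin{equation}\label{contact}
Xu_j+[X,u_{j-1}]=0\qquad\mbox{for all }X\in V_1\mbox{ and }j\geq2\,.
\end{equation}

\begin{Def}
The group $\bS$ is {\em rigid} if its smooth contact fields form a finite
dimensional space of polynomial vector fields.
\end{Def}

We will use the following known facts.

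\begin{itemize}
\item[(F1)] If two stratified groups have the same homogeneous dimension, then
a Lipschitz mapping between them whose image has positive measure is
nondegenerate. This follows from the area formula, \cite{Mag1}.
\item[(F2)] If $F:\bS\lra\bS$ is Lipschitz and $X\in V_1$, then the bounded
horizontal field $\adj(DF)X$ has zero distributional divergence. Here $\adj$ is
the adjugate of an endomorphism of $\cs$. This is the pullback theorem of
\cite{KMX}, applied to the closed left invariant form $i_X\vol$.
\item[(F3)] If $\ad X$ has rank at least two for every nonzero
$X\in V_1\otimes\mathbb C$, then $\bS$ is rigid, \cite{Tan}, \cite{DR},
\cite{OW}.
\item[(F4)] Smooth contact mappings are everywhere Pansu differentiable,
\cite{War}; see also Theorem~1.1 of \cite{Mag2}.
\end{itemize}

\subsection{Rescalings and blow-downs}
Let $G$ be a simply connected nilpotent Lie group. Its asymptotic cone is the
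stratified group whose algebra $\cs$ is the graded algebra associated with the
lower central series. Choosing complements in this series and using exponential
coordinates, we identify $G$ with $\cs$, equipped with a polynomial group law
$*$ having unit element $0$ and inverse $-x$. For $R\geq1$ we set
\[
x*_Ry=\delta_{1/R}(\delta_Rx*\delta_Ry)\,.
\]
This is a polynomial in $x$, $y$ and $1/R$, and uniformly on compact sets
\begin{equation}\label{laws}
x*_Ry=xy+O(1/R)\,.
\end{equation}
In particular there is $\kappa\geq1$ such that $B_1*_RB_1\subset B_\kappa$ for
all $R\geq1$. By scaling, $B_N*_RB_N\subset B_{\kappa N}$ for all $N,R\geq1$.
The corresponding laws for $H$ are denoted by $\star$ and $\star_R$.

By \cite{Gui}, the functions $1+d_G(0,x)$ and $1+\|x\|$ are comparable. By
\cite{Pan1}, the sets $\delta_{1/R}B_G(R)$ converge in measure to a
Carnot-Carath\'eodory unit ball of the cone.

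A mapping $f:G\lra H$ is {\em coarsely Lipschitz} if
$d_H(f(p),f(q))\leq C\,(d_G(p,q)+1)$. For a pair $\sigma=(p,R)$, with $p\in G$
and $R\geq1$, we define
\[
f_\sigma(x)=f_{p,R}(x)=\delta_{1/R}\big(f(p)^{-1}\star f(p*\delta_Rx)\big)\,.
\]
Setting $\sigma[y,t]=(p*\delta_Ry,\,tR)$, a direct computation gives
\begin{equation}\label{cocycle}
f_{\sigma[y,t]}(x)=
\delta_{1/t}\big(f_\sigma(y)^{-1}\star_Rf_\sigma(y*_R\delta_tx)\big)\,.
\end{equation}
We also have $f_\sigma(0)=0$ and
\[
\|f_\sigma(y)^{-1}\star_Rf_\sigma(y*_Rx)\|\leq L\,(\|x\|+1/R)\,,
\]
with $L$ independent of $\sigma$. Thus the mappings $f_\sigma$ are uniformly
bounded on compact sets. If $R_k\to\infty$, then by the Arzel\`a-Ascoli
argument a subsequence of $f_{p_k,R_k}$ converges locally uniformly to a
Lipschitz mapping between the cones. When $p_k=0$, such a limit is called a
{\em blow-down} of $f$.

\begin{Def}[Excess]
Assume that $G$ and $H$ have the same cone $\bS$. The {\em excess} of $f$ at
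$\sigma$ is
\[
\beta(\sigma)=\min_{A\in\cE}\;\sup_{x\in B_1}|f_\sigma(x)-Ax|\,,
\]
and $A(\sigma)$ denotes a fixed minimizer. For $R\geq N\geq1$, the set of
{\em neighbours} of $\sigma=(p,R)$ is
\[
\cN_N(\sigma)=\{\sigma[y,t]\mid y\in B_N,\ 1/N\leq t\leq\kappa N\}\,.
\]
\end{Def}
Both $\beta(\sigma)$ and $A(\sigma)$ are bounded independently of $\sigma$.

\section{Technical lemmata}\label{tech}

\begin{Lem}\label{algebra}
Let $\bS$ be diagonal. Then $\ad X$ has rank at least two for every nonzero
$X\in V_1\otimes\mathbb C$. In particular $\bS$ is rigid. Furthermore, every
$A\in\cE\setminus\Aut$ satisfies $\adj A=0$.
\end{Lem}
{\sc Proof.}
Suppose that $\ad X$ has rank at most one. Since $V_1$ generates $\cs$ and
$\ad X$ raises the degree by one, we can write $\ad X=\xi(\cdot)Z$. Here
$\xi\neq0$ is a functional vanishing on $[\cs,\cs]$ and on $X$, and $Z$ may be
zero. In the latter case $\xi$ exists because $\dim V_1\geq2$. The mapping
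$D=\xi(\cdot)X$ satisfies
\[
[DY,Y']+[Y,DY']=\xi(Y)\xi(Y')Z-\xi(Y')\xi(Y)Z=0=D[Y,Y']\,.
\]
Hence $D\in\cd\otimes\mathbb C$, and its restriction to the first layer is
nonzero and nilpotent. This is impossible, since all elements of
$\cd\otimes\mathbb C$ are diagonal on that layer. Rigidity follows from (F3).

If $A\in\cE$ is singular, then so is its restriction to $V_1$, and its kernel
contains a nonzero $X\in V_1$. The kernel is an ideal and $X$ is not central.
Therefore $A$ has rank at most $n-2$. $\Box$

\vskip.2truecm
The next lemma is a form of the Mautner phenomenon for Lipschitz functions.

\begin{Lem}\label{mautner}
Let $\bS$ be any stratified group and let $h:\bS\lra\R$ be Lipschitz. Then
$\mathfrak a=\{Y\in\cs\mid Yh=0\mbox{ as a distribution}\}$ is an ideal.
\end{Lem}
{\sc Proof.}
Let $Y\in\mathfrak a$ and $X\in V_1$. For every $W\in\cs$ we have $YWh=[Y,W]h$.
By iteration,
\[
Y^\iota(Xh)=\big((\ad Y)^\iota X\big)h=0\,.
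\]
The function $Xh$ is bounded. Averaging its left translates against a mollifier,
we obtain bounded smooth functions annihilated by $Y^\iota$. These are bounded
polynomials along each integral curve of $Y$, hence they are annihilated by $Y$.
In the limit we get $[Y,X]h=YXh=0$. Thus $V_1$ normalizes $\mathfrak a$, and so
does $\cs$. $\Box$

\vskip.2truecm
In the rest of this section and in Section~\ref{secdecay}, $G$ and $H$ have the
same cone $\bS$ and $f:G\lra H$ is coarsely Lipschitz. Constants may depend on
these data.

\begin{Lem}\label{compare}
If $R\geq1$ and $1/R\leq t\leq1$, then
\begin{equation}\label{down}
\beta(p,tR)\leq t^{-\iota}\beta(p,R),\qquad
|A(p,tR)-A(p,R)|\leq2\,t^{-\iota}\beta(p,R)\,.
\end{equation}
Moreover, for every $N\geq1$ there is $C_N$ with the following property. If
$\sigma=(p,R)$, $R\geq N$ and $\beta\leq b$ on $\cN_N(\sigma)$, then
\begin{equation}\label{near}
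\sup_{x\in B_N}|f_\sigma(x)-A(\sigma)x|
+\sup_{\tau\in\cN_N(\sigma)}|A(\tau)-A(\sigma)|\leq C_N\,(b+1/R)\,.
\end{equation}
\end{Lem}
{\sc Proof.}
We have $f_{p,tR}=\delta_{1/t}\circ f_{p,R}\circ\delta_t$, and elements of
$\cE$ commute with dilations. Hence $|f_{p,tR}-A(p,R)|\leq t^{-\iota}\beta(p,R)$
on $B_1$, and \eqref{down} follows.

The pair $(p,\kappa NR)$ is a neighbour of $\sigma$. Its excess bounds
$f_\sigma-A(p,\kappa NR)$ on $B_{\kappa N}$, up to the factor $(\kappa N)^\iota$.
By \eqref{down} it also bounds $A(p,\kappa NR)-A(\sigma)$. Therefore
\[
|f_\sigma(x)-A(\sigma)x|\leq C_N\,b\qquad\mbox{for }x\in B_{\kappa N}\,.
\]
Let $y\in B_N$. Since $A(\sigma)$ is a homomorphism of $\bS$, formulae
\eqref{laws} and \eqref{cocycle} give
$|f_{\sigma[y,1]}-A(\sigma)|\leq C_N(b+1/R)$ on $B_1$, with a larger $C_N$.
Twice this quantity bounds $|A(\sigma[y,1])-A(\sigma)|$. Finally,
\eqref{down}, applied to the larger of the two scales, gives
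$|A(\sigma[y,t])-A(\sigma[y,1])|\leq C_N\,b$ for $1/N\leq t\leq\kappa N$.
$\Box$

\begin{Lem}\label{qualitative}
Assume that $\bS$ has the Liouville property and let $K\subset\Aut$ be compact.
There is $0<\ep_K\leq1$ such that for all $N\geq1$ and $\eta>0$ one can find
$r\geq N$ with the following property. If $\sigma=(p,R)$ satisfies $R\geq r$,
$A(\sigma)\in K$ and $\beta(\sigma)\leq\ep_K$, then $\beta\leq\eta$ on
$\cN_N(\sigma)$.
\end{Lem}
{\sc Proof.}
We choose $\ep_K\leq1$ such that $|Ax|\geq3\ep_K$ for $A\in K$ and
$x\in\partial B_1$. If the claim fails, there are $\sigma_k$ with
$R_k\to\infty$, $A(\sigma_k)\in K$ and $\beta(\sigma_k)\leq\ep_K$, along with
$\tau_k\in\cN_N(\sigma_k)$ such that $\beta(\tau_k)>\eta$. Up to a subsequence,
$A(\sigma_k)\to A\in K$ and $f_{\sigma_k}\to F$ locally uniformly. Here $F$ is
Lipschitz, $F(0)=0$ and $|F-A|\leq\ep_K$ on $B_1$.

If $|z|\leq\ep_K$, the linear homotopy between $F-z$ and $A$ does not vanish on
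$\partial B_1$. Thus $F-z$ has Brouwer degree $\pm1$, and $z\in F(B_1)$. By
(F1) the mapping $F$ is nondegenerate, hence $F\in\Aut$. Now \eqref{cocycle}
shows that $f_{\tau_k}\to F$ uniformly on $B_1$. Therefore
$\beta(\tau_k)\to0$, a contradiction. $\Box$

\section{Lipschitz mappings of diagonal groups}\label{secliou}

{\sc Proof of Theorem~\ref{liouville}.}
Let $X_1,\ldots,X_m$ be a basis of $V_1$ formed by common eigenvectors of
$\Aut$, and let $x^1,\ldots,x^m$ be the corresponding coordinates of the first
layer. We assume that the set $I$ where $DF$ is invertible has positive measure.
On $I$ we write $DF\,X_i=\lambda_iX_i$.

{\bf Step 1}: {\em The set $I$ has full measure.}

We define $\mu_i=\lambda_i^{-1}\det DF$ on $I$ and $\mu_i=0$ elsewhere. By
Lemma~\ref{algebra}, the equality $\adj(DF)X_i=\mu_iX_i$ holds a.e.\ in $\bS$.
Then $\mu_i$ is bounded and (F2) gives $X_i\mu_i=0$. It follows that, for each
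$t$, we have $\mu_i(x\cdot tX_i)=\mu_i(x)$ for a.e.\ $x$.

Since $I=\{\mu_i\neq0\}$ for every $i$, the set $I$ is invariant, up to null
sets, under right translation by all elements $tX_i$. These generate $\bS$.
Hence the characteristic function of $I$ is a.e.\ constant.

{\bf Step 2}: {\em Separation of variables.}

Let $F_1=\sum_iF^iX_i$ and $F_2$ be the components of $F$ in the first two
layers. By Step~1, $X_jF^i=0$ whenever $j\neq i$. By Lemma~\ref{mautner}, $F^i$
is annihilated by the ideal generated by these $X_j$. The quotient by this
ideal has a single generator, so the ideal contains $[\cs,\cs]$. Therefore
\[
F^i(x)=h_i(x^i)\,,
\]
where $h_i:\R\lra\R$ is Lipschitz and $h_i'\neq0$ a.e.

{\bf Step 3}: {\em The functions $h_i$ are affine.}

The image of a horizontal line is a horizontal curve. Hence
\[
X_lF_2=\tfrac12\,[F_1,X_lF_1]=\tfrac12\,h_l'(x^l)\,[F_1,X_l]\,.
\]
The right hand side only depends on $x^1,\ldots,x^m$. On distributions of these
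variables, $X_i$ acts as $\partial/\partial x^i$ and $[\cs,\cs]$ acts as zero.
For $i\neq j$ we get $[X_i,X_j]F_2=h_i'(x^i)\,h_j'(x^j)\,[X_i,X_j]$. If
$T\in[\cs,\cs]$, then $TX_iF_2=0$, so that $[X_i,T]F_2=X_i(TF_2)$. By
induction,
\[
\big((\ad X_i)^kX_j\big)F_2=h_i^{(k)}(x^i)\,h_j'(x^j)\,[X_i,X_j]
\qquad\mbox{for all }k\geq1\,,
\]
in the sense of distributions. Given $i$, Lemma~\ref{algebra} provides $j$ such
that $[X_i,X_j]\neq0$. Taking $k=\iota$, we obtain $h_i^{(\iota)}=0$. Thus
$h_i$ is a Lipschitz polynomial, hence it is affine.

As a result, $DF$ is a.e.\ equal to a fixed $A\in\Aut$. The mappings
$F(0)^{-1}F$ and $A$ have the same first layer and both fix $0$. A horizontal
curve is determined by its initial point and its first layer, so the two
mappings coincide. $\Box$

\section{Decay of the excess}\label{secdecay}

Throughout this section $\bS$ is rigid and has the Liouville property. We fix
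$0<\gamma<1$ and set $\theta(t)=\max\{1,t^{-\gamma}\}$. The key lemma states
that an excess larger than $R^{-\gamma}$ is always accompanied by a much larger
excess nearby.

\begin{Lem}\label{key}
Let $K\subset\Aut$ be compact. There are $r\geq N\geq1$ such that, whenever
$\sigma=(p,R)$ satisfies
\[
R\geq r,\qquad A(\sigma)\in K,\qquad R^{-\gamma}\leq\beta(\sigma)\leq\ep_K\,,
\]
some $\sigma[y,t]\in\cN_N(\sigma)$ satisfies
$\beta(\sigma[y,t])\geq2\,\theta(t)\,\beta(\sigma)$.
\end{Lem}
{\sc Proof.}
By contradiction, for each $k$ there is $\sigma_k=(p_k,R_k)$ such that
$R_k\geq k$, $A_k=A(\sigma_k)\in K$, the number $\beta_k=\beta(\sigma_k)$ lies
in $[R_k^{-\gamma},\ep_K]$, and
\begin{equation}\label{hyp}
\beta(\sigma_k[y,t])\leq2\,\theta(t)\,\beta_k
\qquad\mbox{for }y\in B_k,\ 1/k\leq t\leq\kappa k\,.
\end{equation}
Lemma~\ref{qualitative} gives $\beta_k\to0$. Since $\gamma<1$, we also have
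$1/R_k=o(\beta_k)$. We set $f_k=f_{\sigma_k}$ and define $u_k:\bS\lra\cs$ by
\begin{equation}\label{defu}
A_k^{-1}f_k(x)=x\cdot\big(\beta_ku_k(x)\big)\,.
\end{equation}
Then $u_k(0)=0$. By \eqref{near} and \eqref{hyp}, on each compact set the
mappings $u_k$ are uniformly bounded for large $k$.

{\bf Step 1}: {\em Linearization.}

We fix a compact set $Y$ and $t>0$. In this step, $O$ and $o$ refer to
$k\to\infty$. They may depend on $Y$ and $t$, and they are uniform with respect
to $y\in Y$ and $x\in B_{1/2}$. By \eqref{near} we have
$A(\sigma_k[y,t])=A_k+O(\beta_k)$. Hence for large $k$
\[
A_k^{-1}A(\sigma_k[y,t])=\exp\big(\beta_kD_k(y,t)\big),
\qquad D_k(y,t)\in\cd,\quad D_k(y,t)=O(1)\,.
\]
Let $x'$ be defined by $y*_{R_k}\delta_tx'=y\,\delta_tx$. By \eqref{laws},
$x'=x+O(1/R_k)$, so $x'\in B_1$ for large $k$. We apply \eqref{cocycle} and
\eqref{hyp} at $x'$ and use \eqref{laws} in the target, getting
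\[
\big|\delta_{1/t}\big(f_k(y)^{-1}f_k(y\,\delta_tx)\big)-A(\sigma_k[y,t])x\big|
\leq2\,\theta(t)\,\beta_k+o(\beta_k)\,.
\]
For a mapping $u:\bS\lra\cs$ and for $D\in\cd$ we introduce
\[
\Delta_{y,t}u(x)=\delta_{1/t}\big(u(y\,\delta_tx)-\Ad(\delta_tx)^{-1}u(y)\big),
\qquad v_D(x)=\frac d{ds}\Big|_{s=0}x^{-1}\cdot(e^{sD}x)\,.
\]
From \eqref{defu} it follows that
\[
x^{-1}\cdot A_k^{-1}\delta_{1/t}\big(f_k(y)^{-1}f_k(y\,\delta_tx)\big)
=\beta_k\,\Delta_{y,t}u_k(x)+O(\beta_k^2)\,.
\]
The mappings $z\mapsto x^{-1}\cdot A^{-1}z$, with $x\in B_{1/2}$ and $A\in K$,
are uniformly Lipschitz on bounded sets. Dividing by $\beta_k$, we obtain
\begin{equation}\label{lin}
\big|\Delta_{y,t}u_k(x)-v_{D_k(y,t)}(x)\big|\leq C\,\theta(t)+o(1)\,,
\end{equation}
where $C$ depends neither on $Y$ nor on $t$.

{\bf Step 2}: {\em Compactness.}

The first layer of \eqref{lin} reads
\[
\big|u_{k,1}(yz)-u_{k,1}(y)-D_k(y,t)z_1\big|\leq C\,t\,\theta(t)+o(1)
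\qquad\mbox{for }z\in B_{t/2}\,.
\]
A graded derivation is determined by its restriction to $V_1$. Comparing two
scales $t/2\leq t'\leq t$, we get
$|D_k(y,t)-D_k(y,t')|\leq C\,\theta(t)+o(1)$. We sum these estimates over the
dyadic scales between $1$ and $t$ and insert the result into \eqref{lin}. This
yields, for every $t>0$,
\begin{equation}\label{incr}
\limsup_{k\to\infty}\;\sup_{y\in Y,\;x\in B_{1/2}}|\Delta_{y,t}u_k(x)|\leq
\begin{cases}
C_Y\,t^{-\gamma}&\mbox{if }t\leq1,\\
C_Y\,(1+\log t)&\mbox{if }t\geq1.
\end{cases}
\end{equation}
In particular, for $t\leq1$ we have
$|u_k(yz)-u_k(y)|\leq C_Y\,t^{1-\gamma}+o(1)$ whenever $y\in Y$ and
$z\in B_{t/2}$. Thus $(u_k)$ is asymptotically equicontinuous. A subsequence
converges locally uniformly to a continuous mapping $u$, which vanishes at $0$
and satisfies the bounds in \eqref{incr}.

{\bf Step 3}: {\em Identification of the limit.}

We take $x=\pm X$, with $X\in V_1\cap B_{1/2}$. For $j\geq2$, the $j$-th layer
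of \eqref{incr} gives
\[
u_j(y\cdot tX)-u_j(y)+t\,[X,u_{j-1}(y)]=O(|t|^{2-\gamma})
\qquad\mbox{as }t\to0\,,
\]
locally uniformly in $y$. Hence $u$ solves \eqref{contact} in the sense of
distributions. As in \cite{Lel}, we average the left translates of $u$ against
a mollifier. This produces smooth contact fields converging to $u$. By rigidity
they lie in a finite dimensional space of polynomial fields, and so does $u$.

It follows that $\Delta_{0,t}u(x)=\delta_{1/t}u(\delta_tx)$ is a Laurent
polynomial in $t$. By \eqref{incr} it is $O(t^{-\gamma})$ as $t\to0$ and
$O(\log t)$ as $t\to\infty$, hence it is constant. Thus the field $u$ is
invariant under dilations. For small times its flow is then defined on all of
$\bS$, and it consists of smooth contact mappings that fix $0$ and commute with
dilations. By (F4) each of them is Pansu differentiable at $0$, so it coincides
with its differential. Therefore the flow lies in $\Aut$, and $u=v_D$ for some
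$D\in\cd$.

Returning to \eqref{defu}, we have proved that
\[
\sup_{x\in B_1}|f_k(x)-A_k\exp(\beta_kD)x|=o(\beta_k)
\]
along a subsequence. Since $A_k\exp(\beta_kD)\in\cE$ and $\beta_k>0$, this
contradicts the definition of $\beta_k$. $\Box$

\begin{Pro}\label{decay}
For every compact set $K\subset\Aut$ there are $\ep,\Lambda>0$ such that
$A(p,R)\in K$ and $\beta(p,R)\leq\ep$ imply
$\beta(p,R)\leq\Lambda R^{-\gamma}$.
\end{Pro}
{\sc Proof.}
We choose $\rho>0$ such that the closed $\rho$-neighbourhood $K'$ of $K$ in
$\cE$ is contained in $\Aut$, and we set $\ep=\ep_{K'}$. Let $N$ and $r$ be
given by Lemma~\ref{key} for $K'$. We fix $0<\eta\leq\ep$ such that
$6NC_N\eta\leq\rho$. We increase $r$ so that Lemma~\ref{qualitative} holds for
$K'$, $N$ and $\eta$, and we set $\Lambda=r^\gamma$.

Suppose that the claim fails at $\sigma_0$. We construct pairs
$\sigma_i=(p_i,R_i)$ such that $A_i=A(\sigma_i)$ and $\beta_i=\beta(\sigma_i)$
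satisfy
\begin{equation}\label{induct}
A_i\in K',\qquad\Lambda R_i^{-\gamma}\leq\beta_i\leq\ep\,.
\end{equation}
Assume that $\sigma_0,\ldots,\sigma_i$ have been found. Since $\ep\leq1$, we
have $R_i\geq r$. Let $S$ be the supremum of $\beta(\sigma_i[y,t])/\theta(t)$
over $\cN_N(\sigma_i)$. By Lemma~\ref{key} we can select a neighbour
$\sigma_{i+1}=\sigma_i[y,t]$ such that
\[
\beta_{i+1}\geq\theta(t)\,\max\{2\beta_i,\,S/2\}\,.
\]
Then $\beta_{i+1}\geq t^{-\gamma}\beta_i\geq\Lambda R_{i+1}^{-\gamma}$. Taking
into account Lemma~\ref{qualitative}, we also have
\begin{equation}\label{doubling}
2\beta_i\leq\beta_{i+1}\leq\eta\,.
\end{equation}
On $\cN_N(\sigma_i)$ the excess is at most $NS\leq2N\beta_{i+1}$, while
$1/R_i\leq\beta_i$. By \eqref{near} we get
$|A_{i+1}-A_i|\leq3NC_N\beta_{i+1}$. The same estimates hold at the previous
steps, so \eqref{doubling} gives
\[
|A_{i+1}-A_0|\leq3NC_N\sum_{l=1}^{i+1}\beta_l\leq6NC_N\eta\leq\rho\,.
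\]
This proves \eqref{induct} for $i+1$. The construction therefore never stops,
and this is incompatible with \eqref{doubling}. $\Box$

\vskip.2truecm
{\sc Proof of Theorem~\ref{rate}.}
By the Liouville property, the nondegenerate blow-down is some $A\in\Aut$. Thus
$f_{0,R_k}\to A$ locally uniformly, for a sequence $R_k\to\infty$. For each
fixed $p\in G$, formula \eqref{cocycle} with $y=\delta_{1/R_k}p$ shows that also
$f_{p,R_k}\to A$. Hence
\[
\beta(p,R_k)\to0\qquad\mbox{and}\qquad A(p,R_k)\to A\,.
\]

Let $K\subset\Aut$ be a closed ball of $\cE$ with center $A$ and radius $\rho$.
Let $\ep$, $\Lambda$ be given by Proposition~\ref{decay}. We set
$C_1=2^{\iota+1}\Lambda/(1-2^{-\gamma})$ and fix $r\geq1$ such that
$C_1r^{-\gamma}\leq\min\{\rho/2,\ep\}$. These constants do not depend on $p$.

Call a scale $S$ good if $A(p,S)\in K$ and $\beta(p,S)\leq\ep$. If $S$ is good
and $\max\{1,S/2\}\leq S'\leq S$, then Proposition~\ref{decay} and \eqref{down}
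give
\[
\beta(p,S')\leq2^\iota\Lambda S^{-\gamma},\qquad
|A(p,S')-A(p,S)|\leq2^{\iota+1}\Lambda S^{-\gamma}\,.
\]
Let $R\geq r$. We take $k$ so large that $R_k\geq R$ is good and
$|A(p,R_k)-A|\leq\rho/2$, and we descend from $R_k$ to $R$ through the scales
$2^{-i}R_k\geq R$. By our choice of $r$, induction shows that all these scales
and $R$ are good, and that
\[
|A(p,R)-A(p,R_k)|\leq C_1R^{-\gamma},\qquad
\beta(p,R)\leq\Lambda R^{-\gamma}\,.
\]
Letting $k\to\infty$, we obtain \eqref{rateest} for $R\geq r$. For smaller $R$
it follows from the uniform boundedness of the rescalings.

It remains to show that $f$ is a quasi-isometry. The gauge $\|Ax\|$ is bounded
away from zero on $\partial B_1$. If $R=\|x\|$ is large, then \eqref{rateest}
gives
\[
\|f(p)^{-1}\star f(p*x)\|=R\,\|f_{p,R}(\delta_{1/R}x)\|\geq c\,\|x\|
\]
for every $p$, which is the required lower bound.

To prove coarse surjectivity, we fix $M\geq1$ such that $B_{1/M}\subset A(B_1)$.
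Let $q\in H$ and $p\in G$, and assume that $a=\|f(p)^{-1}\star q\|$ is large. We
set $R=Ma$ and $x=A^{-1}\delta_{1/R}(f(p)^{-1}\star q)\in B_1$. By \eqref{laws}
and \eqref{rateest},
\[
\|f(p*\delta_Rx)^{-1}\star q\|=R\,\|f_{p,R}(x)^{-1}\star_RAx\|\leq a/2\,,
\]
as soon as $a$ exceeds a constant independent of $p$ and $q$. Iterating, we find
a point of $f(G)$ within a uniformly bounded distance from $q$. $\Box$

\section{Wrapping maps and injective mappings}\label{secwrap}

Here the cones of $G$ and $H$ are not assumed to be isomorphic. That a wrapping
map forces them to be so is known, see Section~1.3 of \cite{MY}. We give a
direct proof of the form that we need.

\begin{Pro}\label{nondeg}
Every wrapping map has a nondegenerate blow-down.
\end{Pro}
{\sc Proof.}
We write $f^*\vol_H=J\vol_G$, where $J$ is bounded, and we choose
$R_k\to\infty$ realizing the upper limit in \eqref{wrap}. Up to a subsequence,
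$f_{0,R_k}\to F$ locally uniformly and $J\circ\delta_{R_k}\to J_\infty$ in the
weak$^*$ topology of $L^\infty$. The rescaled balls converge in measure, so
$J_\infty$ is not a.e.\ zero.

Let $\xi$ be a nonzero linear function of the first layer coordinates of $H$.
Then $d\xi$ is left invariant. We choose a left invariant field $X$ with
$d\xi(X)=1$ and set $\alpha=i_X\vol_H$. This form is closed, since $H$ is
unimodular, and $\vol_H=d\xi\wedge\alpha$. As $f$ is Lipschitz, $f^*\alpha$ is
bounded and weakly closed. For every test function $\psi$ and every constant
$b$, integration by parts gives
\[
\Big|\int_G\psi\,J\,\Big|\leq C\int_G|\xi\circ f-b|\;|d\psi|\,.
\]
We take $\psi=\phi\circ\delta_{1/R_k}$ and $b=\xi(f(0))+R_kb_0$. By
\eqref{laws}, we have
$R_k\,|d\psi|\circ\delta_{R_k}\leq C\,|\nabla_H\phi|+o(1)$, where $\nabla_H$ is
the horizontal gradient on the cone of $G$. Changing variables and passing to
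the limit, we get
\begin{equation}\label{weakJ}
\Big|\int\phi\,J_\infty\Big|\leq C\int|\xi\circ F-b_0|\;|\nabla_H\phi|\,.
\end{equation}

Let $y$ be a Lebesgue point of $J_\infty$ at which $DF(y)$ exists and is not
surjective. Then $DF(y)$ is not surjective on the first layer, and we can choose
$\xi$ such that $\xi\circ DF(y)=0$. We apply \eqref{weakJ} with $b_0=\xi(F(y))$
and $\phi(x)=\phi_0(\delta_{1/t}(y^{-1}x))$, where $\int\phi_0=1$. The right
hand side is $o(t^Q)$ as $t\to0$, where $Q$ is the homogeneous dimension of the
cone of $G$. Hence $J_\infty(y)=0$.

It follows that $DF$ is surjective on a set of positive measure. Since $G$ and
$H$ have the same dimension, it is an isomorphism on this set. $\Box$

\vskip.2truecm
{\sc Proof of Theorem~\ref{main}.}
By Proposition~\ref{nondeg} the two cones are isomorphic, and we identify them
with one diagonal group $\bS$. This group is rigid by Lemma~\ref{algebra}, and
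it has the Liouville property by Theorem~\ref{liouville}. Since $f$ has a
nondegenerate blow-down, Theorem~\ref{rate} applies. $\Box$

\vskip.2truecm
{\sc Proof of Corollary~\ref{corinj}.}
Let $G$ and $H$ be the real Malcev completions of $\Gamma$ and $\Gamma'$. Their
cones have the same homogeneous dimension $Q$. We extend the given mapping to a
coarsely Lipschitz mapping $f:G\lra H$ and consider a blow-down
$F=\lim_kf_{0,R_k}$.

Let $\Omega\subset H$ be a bounded fundamental domain for $\Gamma'$. By
injectivity, the sets
\[
\delta_{1/R_k}\big(f(0)^{-1}\star f(g)\star\Omega\big),
\qquad g\in\Gamma\cap B_{R_k}\,,
\]
are disjoint. There are at least $c\,R_k^Q$ of them, each of measure
$R_k^{-Q}\vol\Omega$. For large $k$ they lie in any prescribed neighbourhood of
the compact set $F(B_1)$, which therefore has positive measure. By (F1), $F$ is
nondegenerate, and we conclude as in the previous proof. $\Box$

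\section{Examples of diagonal groups}\label{examples}

Let $P\subset\Lambda^2V_1$ be the kernel of the bracket $\Lambda^2V_1\lra V_2$.
Restriction to the first layer embeds $\Aut$ into the stabilizer of $P$ in
$GL(V_1)$. If this stabilizer consists of diagonal matrices, then $\bS$ is
diagonal, whatever its step and its relations of higher degree may be.

\begin{Exa}\label{graph}
Consider a finite graph with no cycles of length three or four, with all degrees
at least two, and with no nontrivial automorphisms. One such graph is obtained
from the complete graph on four vertices, replacing its six edges by paths of
lengths $2,3,\ldots,7$. It has $25$ vertices and $27$ edges.

Let $V_1$ have a basis $(e_v)$ indexed by the vertices, and let $P$ be spanned
by the elements $e_v\wedge e_w$ corresponding to the edges. Let $\omega\in P$
satisfy $\omega\wedge\omega=0$. As there are no cycles of length four, any two
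edges in the support of $\omega$ meet. As there are no triangles, they all share
a vertex. Thus the decomposable elements of $P$ form the union of the subspaces
\[
S_v=e_v\wedge\mathrm{span}\{e_w\mid w\mbox{ is adjacent to }v\}\,.
\]
Each $S_v$ has dimension at least two, is not contained in another one, and
determines the line $\R e_v$. The stabilizer of $P$ therefore permutes these
lines through an automorphism of the graph. Hence it is diagonal.
\end{Exa}

\begin{Exa}
Let $\mathfrak f=\mathfrak f_1\oplus\mathfrak f_2\oplus\mathfrak f_3$ be the
free nilpotent algebra of step three on $m$ generators, and let
$P\subset\mathfrak f_2$ have dimension $l$. Each linear mapping
$c:P\lra\mathfrak f_3/[P,\mathfrak f_1]$ defines an ideal
\[
\mathfrak i_c=\{q+z\mid q\in P,\ z\in c(q)\}\,.
\]
These ideals are distinct, and all quotients $\mathfrak f/\mathfrak i_c$ have
the same associated graded algebra $\mathfrak f/\mathfrak i_0$. Two quotients
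are isomorphic only if their ideals lie in the same orbit of the automorphism
group of $\mathfrak f$. This group acts on $[\mathfrak f,\mathfrak f]$ through a
group of dimension at most $m^2(m+1)/2$. On the other hand, $c$ varies in a
space of dimension at least $l\big((m^3-m)/3-lm\big)$.

For the subspace $P$ of Example~\ref{graph}, with $m=25$ and $l=27$, the second
number is larger than the first. We obtain uncountably many nonisomorphic groups
with the same diagonal cone. By Corollary~\ref{coriso}, there is no wrapping map
between any two of them.
\end{Exa}

\begin{Exa}
Burago, \cite{Bur}, has constructed a nilpotent group of dimension eight and
step five whose lattices are not bi-Lipschitz equivalent to their proper
subgroups of finite index. By Proposition~2.1 of that paper, the graded
automorphisms of its cone are $\delta_t$ and $\delta_t\tau$, where $t\neq0$ and
$\tau$ is an involution. This cone is therefore diagonal. Hence every wrapping
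map from or to this group is a quasi-isometry, and so is every injective
Lipschitz mapping between two of its lattices.
\end{Exa}

\end{document}
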